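\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xs}{x^{\star}}

\begin{document}
\title{A Cut-Set Theorem for Exact Distributed\\ First Order Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact distributed first order methods converge linearly to the minimizer of a sum of local convex costs, and their optimal number of communication rounds is known in the worst case over networks. We determine, for \emph{every} undirected network and up to logarithmic factors, how many vectors the individual links must carry and how many gradients the individual nodes must compute. Cuts turn out to be the only obstacle. Link budgets suffice if and only if each cut can carry as many vectors as its two sides would need if they were two single machines. Necessity holds for all linear span methods, randomized or not. Sufficiency follows from a new accelerated method that samples nodes on many time scales. Simultaneously for all sets $S$ of nodes, it contacts $S$ only about $1+\sqrt{L(S)/\mu}$ times per digit of accuracy, where $L(S)$ is the total smoothness of $S$ and $\mu$ is the strong convexity of the sum. On a grid with $N$ nodes and condition number $\kappa$, this gives $\widetilde O(N+\sqrt{N\kappa})$ transmissions per digit. In contrast, every span method with a fixed deterministic timetable needs $\Omega(N\sqrt{\kappa})$.
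\end{abstract}

\section{Introduction}

\textbf{Context and motivation}. A network of $N$ nodes wishes to minimize a sum of convex costs, each of which is known to one node. Exact first order methods do this at a linear rate. Examples are Extra~\cite{Extra}, gradient tracking~\cite{QuLi,DIGing}, and their common generalization by Jakoveti\'c~\cite{Jak}. Reference~\cite{Jak} points out that the communication and computation optimality of such methods had not been studied. The standard answer today~\cite{Scaman,Kovalev} is that each digit of accuracy costs about $\sqrt{\kappa}$ gradients per node and $\sqrt{\kappa\chi}$ gossip rounds. Here $\kappa$ and $\chi$ are the condition numbers of the costs and of the gossip matrix.

This answer is a worst case over networks, and it charges the same for a round whether one link is used or all of them. Energy and money, however, are spent per transmission~\cite{Rabbat}, and neither links nor nodes are alike. We therefore ask a finer question: \emph{given a network and the constants of its local costs, which budgets for the individual links and nodes suffice to solve the problem?}

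There is a natural necessary condition. Merging the nodes on each side of a cut leaves a problem for two machines, and the cut must carry as many vectors as that problem requires. Sufficiency is far less clear. There are exponentially many cuts, they allow very different communication frequencies, and accelerated methods are sensitive to outdated gradients.

\textbf{Contributions}. We prove that the cut condition is sufficient, up to logarithmic factors.

First, we give an accelerated method for finite sums in which \emph{every} set $S$ of summands takes part in only $\widetilde O(1+\sqrt{L(S)/\mu})$ query rounds per digit (Theorem~\ref{thm-subsets}). For the full set, this is Nesterov's iteration count. For single summands, it is the gradient count of the best variance-reduced methods. The new point is that one method meets the bound for all $2^N$ sets at once.

Second, we deduce a cut-set theorem (Theorem~\ref{thm-cut}). It describes the achievable link and node budgets on every network, for all values of the local constants, within a factor $O(\ln N\,\ln(2+\kappa))$. It also determines the least total cost, within the same factor, for arbitrary prices of links and gradients (Corollary~\ref{cor-price}).

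Third, we show that the savings are polynomial. On a grid, and on any network that expands at least as well, each link needs only $\widetilde O(1+\sqrt{\kappa/N})$ vectors per digit. A method with a fixed timetable, such as those in~\cite{Jak,Extra,QuLi,DIGing,Scaman,Kovalev}, needs $\Omega(\sqrt{\kappa})$ transmissions per node on average, on every network (Proposition~\ref{prop-fixed}).

The results have three limitations. The logarithmic gaps remain. The lower bounds are for the customary linear span model. Finally, the network is static, undirected, and known when the routes are set up.

\textbf{Brief literature review}. Lower bounds on rounds were proved in~\cite{AS,Scaman} by splitting Nesterov's chain function~\cite{Nesterov} between two groups of nodes; see~\cite{YK} for a recent refinement. Our converse adapts this construction, so the main novelty lies in the matching method. Token algorithms reduce the number of messages; see~\cite{Hendrikx} and its references. The works~\cite{TL,AK,Ghadiri} count bits between two parties, or between the nodes and a coordinator. Closest in spirit is~\cite{Tyurin}, which studies stochastic nonconvex optimization on general graphs with limited bandwidth. To our knowledge, no earlier work characterizes the link budgets for strongly convex problems.

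For finite sums, $O(N+\sqrt{N\kappa})$ gradients per digit suffice~\cite{LanZhou,Katyusha}, and this is essentially optimal~\cite{WS}; see~\cite{Hannah} for a logarithmic refinement when $N\gg\kappa$. With unequal constants, the count is $O(N+\sum_i\sqrt{L_i/\mu})$~\cite{JST}. Gradient sliding~\cite{LanOuyang} queries two summands at separate rates. These results bound the queries to single summands. They do not give the square root bound for all groups of summands, and it is a group that loads a link.

Several ingredients of our method are known. Sampled gradient differences come from~\cite{SVRG}, and nested ones were used for nonconvex problems in~\cite{SNVRG}. Paying for variance by a pull toward a reference point is the idea of Katyusha~\cite{Katyusha}. Proximal centers on several time scales appear in~\cite{ZJ}. For routing, we use R\"acke's theorem~\cite{Racke}.

\textbf{Paper organization}. Section~II gives the model and reviews the cost of existing methods. Section~III describes the proposed method. Section~IV states and proves the results, Section~V works out examples, and Section~VI concludes. The Appendix contains three auxiliary proofs.

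\textbf{Notation}. We write $\|\cdot\|$ for the Euclidean norm and $\Ex$ for expectation. The letter $C$ denotes absolute constants, which may change between occurrences. The symbol $\widetilde O$ hides factors logarithmic in $N$ and $\kappa$, and ``per digit'' hides a factor $\ln(1/\varepsilon)$. For a set $S$ of nodes, $S^c$ is its complement and $\partial S$ is the set of links between $S$ and $S^c$. A \emph{cut} is a nonempty proper subset of the nodes.

\section{Model and preliminaries}

Subsection~II-A defines the problem, the admissible methods, and their budgets. Subsection~II-B reviews what existing methods spend.

\subsection{Optimization and network models}

The nodes solve
\begin{equation}\label{eq-problem}
\min_{x\in\R^d}\ f(x):=\sum_{i=1}^N f_i(x),
\end{equation}
where only node $i$ knows $f_i$.

\begin{assumption}\label{as-costs}
Each $f_i$ is $\mu_i$-strongly convex and has an $L_i$-Lipschitz gradient, where $0\le\mu_i\le L_i$. The sum $f$ is $\mu$-strongly convex, with $\mu>0$.
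\end{assumption}

\begin{assumption}\label{as-net}
The network $\mathcal G=(\mathcal V,E)$ is connected and undirected, with $N\ge2$ nodes.
\end{assumption}

Let $\xs$ solve~\eqref{eq-problem}, and let $\delta(x):=f(x)-f(\xs)$. Put
\[
\ell_i:=L_i-\mu_i,\quad \ell(S):=\sum_{i\in S}\ell_i,\quad \ell:=\ell(\mathcal V),
\]
and $\mu_0:=\sum_i\mu_i$. We normalize $\mu$ so that
\begin{equation}\label{eq-mu}
\mu_0\le\mu\le\mu_0+\ell/2 .
\end{equation}
Any valid $\mu$ is at most $\mu_0+\ell$, so~\eqref{eq-mu} is reached by raising $\mu$ to $\mu_0$, or by lowering it by a factor of at most two. The condition numbers of the problem and of a cut are
\[
\kappa:=\frac{\ell}{\mu},\qquad \kappa(S):=\frac{\min\{\ell(S),\ell(S^c)\}}{\mu}.
\]
The problem is \emph{homogeneous} if all $\ell_i$ are equal. This covers the setting of~\cite{Jak}, in which all nodes have the same constants, $\mu=N\mu_1$, and $\kappa=L_1/\mu_1-1$.

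We use the linear span model of~\cite{AS,Scaman}, but count single operations. Node $i$ has a memory $\mathcal M_i$, which is a subspace of $\R^d$ and initially equals $\{0\}$. There are two operations.
\begin{itemize}
\item \emph{Gradient evaluation}: node $i$ picks $x\in\mathcal M_i$ and adjoins $\nabla f_i(x)$ to $\mathcal M_i$.
\item \emph{Transmission}: node $i$ picks $x\in\mathcal M_i$ and sends it to a neighbor $j$, which adjoins it to $\mathcal M_j$.
\end{itemize}
A \emph{method} performs finitely many operations, chosen by any adaptive or randomized rule. Each node then outputs some $\widehat x_i\in\mathcal M_i$. The method is \emph{$\varepsilon$-accurate} if $\Ex\,\delta(\widehat x_i)\le\varepsilon\,\delta(0)$ for all $i$, all $d$, and all costs that satisfy Assumption~\ref{as-costs} with the given constants.

Budgets $(\tau_e)_{e\in E}$ and $(\gamma_i)_{i\in\mathcal V}$ are \emph{achievable} if some $\varepsilon$-accurate method, on every instance, makes in expectation at most $\tau_e$ transmissions over each link $e$ and at most $\gamma_i$ gradient evaluations at each node $i$. We write $\tau(\partial S):=\sum_{e\in\partial S}\tau_e$.

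Throughout, $0<\varepsilon\le1/25$. The results are expressed through the functions
\begin{equation}\label{eq-R}
h(\xi):=\frac{1}{\ln(1+\xi^{-1/2})},\qquad R(\xi):=1+h(\xi)\ln\frac1\varepsilon ,
\end{equation}
with $h(0):=0$. Since $u/(1+u)\le\ln(1+u)\le u$,
\begin{equation}\label{eq-h}
\sqrt{\xi}\le h(\xi)\le1+\sqrt{\xi}.
\end{equation}

\subsection{Review of existing methods and their cost}

Each iteration of the methods in~\cite{Jak,Extra,QuLi,DIGing} multiplies the stacked local variables by a weight matrix, and therefore uses every link. The accelerated methods of~\cite{Scaman,Kovalev} do the same, and make $O(|E|\sqrt{(1+\kappa)\chi})$ transmissions per digit.

A cheaper option is to run Nesterov's method at one node and to sum the gradients along a spanning tree. This takes $O(N\sqrt{1+\kappa})$ transmissions per digit. Even so, the link to a single leaf carries as much as a link in the center of the tree.

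Variance-reduced methods contact each node rarely. Their samples, however, are scattered over the network, so a link that serves a group of nodes is used much more often than the cut condition requires.

\section{The proposed method}

Subsection~III-A describes the method as seen by one node, called the \emph{hub}. Subsection~III-B explains the choice of parameters. Subsection~III-C implements the method on the network.

\subsection{The method and its relation with existing algorithms}

Let $\phi_i(x):=f_i(x)-\frac{\mu_i}{2}\|x\|^2$ and $\phi:=\sum_i\phi_i$. Each $\phi_i$ is convex with an $\ell_i$-Lipschitz gradient. Moreover, $f=\phi+\frac{\mu_0}{2}\|\cdot\|^2$, so $\phi$ is $(\mu-\mu_0)$-strongly convex.

\textbf{Polls}. A \emph{poll} has a parameter $\lambda>0$ and two points $a,b\in\R^d$. Each node $i$ is active with probability $p_i=\min\{1,\ell_i/\lambda\}$, independently of everything else. The result is
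\begin{equation}\label{eq-poll}
\mathsf P(\lambda;a,b):=\sum_{i\ \mathrm{active}}\frac{\nabla\phi_i(a)-\nabla\phi_i(b)}{p_i}.
\end{equation}
The poll \emph{meets} a set $S$ if some node of $S$ is active.

\textbf{Parameters}. Let $J$ be the least positive integer such that
\[
\theta:=16(J+1)\,2^{-J}\le(4+2\kappa)^{-1/2}.
\]
Then
\begin{equation}\label{eq-theta}
\theta\le\tfrac12,\qquad \ell\theta^2\le\tfrac{\mu}{2},\qquad J+1\le C\ln(2+\kappa).
\end{equation}
Put $T:=2^J$. For the \emph{levels} $j=0,\dots,J$, put
\begin{equation}\label{eq-pi}
\pi_j:=\frac{2^j}{2T-1},\qquad \lambda_j:=\frac{\mu\,\pi_j^2}{24\,\theta^2}.
\end{equation}
The weights $\pi_j$ sum to one.

\textbf{One stage}. A stage receives a point $x^{\mathrm{in}}$ and an estimate $G$ of $\nabla\phi(x^{\mathrm{in}})$. It has $T$ steps. Level $j$ divides them into $2^j$ consecutive \emph{windows} of $T/2^j$ steps each. The level keeps three vectors $w_j,u_j,g_j$. Initially, $w_j=u_j=x^{\mathrm{in}}$ for all $j$, and $g_0=G$. Every step does the following.
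\begin{enumerate}
\item Form $\bar w=\sum_j\pi_jw_j$, $\bar u=\sum_j\pi_ju_j$, and
\begin{equation}\label{eq-y}
y=(1-\theta)\,\bar w+\theta\,\bar u .
\end{equation}
\item Let $v_j=w_j$ for $j<J$, and $v_J=y$. For each level $j\ge1$ that begins a window at this step, set
\begin{equation}\label{eq-gj}
g_j=\mathsf P(\lambda_j;v_j,v_{j-1}).
\end{equation}
\item With $g=\sum_{j=0}^Jg_j$, compute
\begin{align}
z&=\frac{1}{1+\theta}\Big(\bar u+\theta y-\frac{\theta}{\mu}\,(g+\mu_0y)\Big),\label{eq-z}\\
x&=(1-\theta)\,\bar w+\theta z.\label{eq-x}
\end{align}
\item For each level $j$ that ends a window at this step, replace $(w_j,u_j)$ by the average of the pairs $(x,z)$ over that window.
\end{enumerate}
The output $x^{\mathrm{out}}$ is the average of the $T$ points $x$.

\textbf{The sequence of stages}. Set $x^{(0)}=0$ and $G^{(0)}=\nabla\phi(0)$. We count this initial query as one poll in which all nodes are active. Stage $s=0,1,\dots$ has input $(x^{(s)},G^{(s)})$ and output $x^{(s+1)}$. For $s\ge1$, let $2^m$ be the largest power of two that divides $s$, and set
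\begin{equation}\label{eq-outer}
G^{(s)}=G^{(s-2^m)}+\mathsf P\big(\Lambda_m;x^{(s)},x^{(s-2^m)}\big),
\end{equation}
where $\Lambda_m:=\mu\cdot1024^{-2^m}$.

If all the weight is put on level $J$ and $g$ is exact, then \eqref{eq-y}, \eqref{eq-z}, and \eqref{eq-x} are a standard form of Nesterov's method. Katyusha adds one slowly changing point $w_j$. The proposed method keeps such a point, and also a proximal center $u_j$, on every time scale.

\subsection{Further insights into the method and its parameters}

This subsection is informal and is not used in the proofs. The differences in~\eqref{eq-gj} telescope, so $g$ estimates $\nabla\phi(y)$. Level $j$ makes $2^j$ polls per stage, and $\lambda_j\approx4^j\mu$ up to logarithms. A set with $\ell(S)/\mu=\xi$ is therefore met about $2^j\min\{1,\xi/4^j\}$ times at level $j$. The sum over $j$ is dominated by the level with $2^j\approx\sqrt\xi$. In this way, each set finds its own time scale, and the method need not know which sets matter.

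The difficulty is that the sampling error of level $j$ stays in $g$ for a whole window and becomes correlated with the iterates. The pull toward $u_j$ limits this correlation, and the pull toward $w_j$ pays for the variance. The weight $\pi_j$ is inversely proportional to the length of the window. Hence all levels slow the method down equally, and together they cost a factor $J+1$. Rule~\eqref{eq-outer} lets sets with very small $\ell(S)$ skip many stages.

\subsection{Network implementation}\label{sec-impl}

A \emph{routing tree} is a tree whose vertices are hosted at nodes of $\mathcal G$. Each tree edge $\eta$ is assigned a path in $\mathcal G$, possibly of length zero, between the hosts of its two ends. Each node of $\mathcal G$ is represented by exactly one vertex, which it hosts, and every leaf represents a node. Thus every tree edge defines a cut. If $\mathcal G$ is a tree, it is its own routing tree.

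Give weight $\ell_i$ to the vertex that represents node $i$. Root the tree at a weighted centroid, that is, at a vertex whose removal leaves components of weight at most $\ell/2$. The host of the root is the hub. If $S_\eta$ is the set of nodes represented below the edge $\eta$, then
\begin{equation}\label{eq-centroid}
\ell(S_\eta)/\mu=\kappa(S_\eta).
\end{equation}

In a poll, the points $a,b$ travel down the tree to the active nodes, and partial sums of~\eqref{eq-poll} travel back. The path of $\eta$ carries at most three vectors if the poll meets $S_\eta$, and none otherwise. The active sets do not depend on the gradients, so the whole timetable can be drawn in advance. After the last stage, the hub sends the output down the tree. All these operations belong to the model of Subsection~II-A.

\section{Convergence rate and optimality analysis}

Subsection~IV-A states the results. Subsection~IV-B collects preliminary lemmas. Subsection~IV-C proves the upper bounds, and Subsection~IV-D proves the lower bounds.

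\subsection{Statement of the results}

\begin{theorem}\label{thm-subsets}
Let Assumption~\ref{as-costs} hold. For every $k\ge0$, the proposed method satisfies
\begin{equation}\label{eq-rate}
\Ex\,\delta(x^{(k)})\le4^{-k}\,\delta(0).
\end{equation}
Moreover, for every $S\subseteq\mathcal V$, the expected number of polls that meet $S$ while $x^{(k)}$ is computed is at most
\begin{equation}\label{eq-count}
1+Ck\Big(h(\xi)+\sqrt\xi\,\ln(2+\kappa)\Big),\qquad \xi=\frac{\ell(S)}{\mu}.
\end{equation}
\end{theorem}

\begin{theorem}[Cut-set theorem]\label{thm-cut}
Let Assumptions~\ref{as-costs} and~\ref{as-net} hold.

(a) If the budgets $(\tau,\gamma)$ are achievable, then for every cut $S$ and every node $i$,
\[
\tau(\partial S)\ge\frac{R(\kappa(S))}{130},\qquad \gamma_i\ge\frac{R(\ell_i/\mu)}{130}.
\]

(b) Conversely, suppose that $\tau\ge0$ satisfies
\begin{equation}\label{eq-cut}
\tau(\partial S)\ge R(\kappa(S))\quad\text{for every cut }S.
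\end{equation}
Then the proposed method, on a suitable random routing tree, achieves the budgets
\[
C\ln(2+\kappa)\ln N\cdot\tau_e\quad\text{and}\quad C\ln(2+\kappa)\,R(\ell_i/\mu)
\]
for all links $e$ and nodes $i$ simultaneously. If $\mathcal G$ is a tree, the factor $\ln N$ can be omitted.
\end{theorem}

Now let a transmission over link $e$ have price $c_e\ge0$, and let a gradient at node $i$ have price $c_i\ge0$. Define
\begin{equation}\label{eq-LP}
\mathrm{LP}:=\min_{\tau\ge0\ \text{satisfying}\ \eqref{eq-cut}}\ \sum_ec_e\tau_e+\sum_ic_iR(\ell_i/\mu).
\end{equation}

\begin{corollary}\label{cor-price}
There is a quadratic instance on which every $\varepsilon$-accurate method has expected total cost at least $\mathrm{LP}/130$. The proposed method, suitably routed, has expected total cost at most $C\ln(2+\kappa)\ln N\cdot\mathrm{LP}$ on every instance.
\end{corollary}

A method has a \emph{fixed timetable} if its sequence of senders and receivers is deterministic and is the same on all instances.

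\begin{proposition}\label{prop-fixed}
For a homogeneous problem on any network, every $\varepsilon$-accurate method with a fixed timetable makes at least $\lfloor N/2\rfloor\big(\frac{1}{32}\sqrt\kappa\,\ln\frac1\varepsilon-2\big)$ transmissions.
\end{proposition}

\begin{remark}
On a tree, each link is a cut by itself, and the choice $\tau_e=R(\kappa(S_e))$ is all that the proof of Theorem~\ref{thm-cut}(b) uses. Hence one method is optimal for every link and every node at once, within a factor $O(\ln(2+\kappa))$. On any network, and up to the same logarithms as above, there is no trade-off between communication and computation.
\end{remark}

\begin{remark}
Taking $S=\mathcal V$ in Theorem~\ref{thm-subsets} gives Nesterov's iteration count. Taking single nodes gives the counts of~\cite{LanZhou,Katyusha,JST}, and for $N=2$ those of~\cite{LanOuyang}. In each of these cases, the specialized method is better by a factor of at most $O(\ln(2+\kappa))$. We do not know whether some such factor is unavoidable when all sets are served together.
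\end{remark}

\begin{remark}
The lower bounds on transmissions allow unlimited gradient evaluations. They remain valid if nodes may also use proximal maps or gradients of Fenchel conjugates. Indeed, for a quadratic cost these maps preserve every subspace that the gradient preserves.
\end{remark}

\subsection{Setting up the analysis and preliminary lemmas}

Define
\begin{align*}
D(a,b)&:=\phi(a)-\phi(b)-\nabla\phi(b)^\top(a-b),\\
V(a,b)&:=\sum_{i:\,\ell_i>0}\frac{\|\nabla\phi_i(a)-\nabla\phi_i(b)\|^2}{\ell_i}.
\end{align*}

\begin{lemma}\label{lem-poll}
For fixed $a,b$, the error $\zeta=\mathsf P(\lambda;a,b)-(\nabla\phi(a)-\nabla\phi(b))$ satisfies $\Ex\,\zeta=0$ and $\Ex\|\zeta\|^2\le\lambda V(a,b)$. Furthermore, for every $y$,
\begin{equation}\label{eq-V}
V(a,b)\le4D(a,y)+4D(b,y).
\end{equation}
\end{lemma}
\begin{IEEEproof}
A node with $\ell_i=0$ has a constant $\nabla\phi_i$ and contributes nothing. The other terms are independent and unbiased, and $1/p_i-1\le\lambda/\ell_i$. This gives the first two claims.

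Let $D_i$ be defined like $D$, with $\phi_i$ in place of $\phi$. By~\cite[Thm.~2.1.5]{Nesterov}, $\|\nabla\phi_i(a)-\nabla\phi_i(y)\|^2\le2\ell_iD_i(a,y)$, and likewise for $b$. Hence $\|\nabla\phi_i(a)-\nabla\phi_i(b)\|^2\le4\ell_i(D_i(a,y)+D_i(b,y))$. Summing over $i$ gives~\eqref{eq-V}.
\end{IEEEproof}

The next lemma is proved in the Appendix.

\begin{lemma}\label{lem-sums}
For all $B,\xi\ge0$,
\begin{align*}
\sum_{j\ge0}\min\{2^j,\,B^22^{-j}\}&\le4B,\\
\sum_{m\ge0}2^{-m}\min\{1,\,\xi\cdot1024^{2^m}\}&\le44\,h(\xi).
\end{align*}
\end{lemma}

We also need the main theorem of~\cite{Racke}, where routing trees are called decomposition trees.

\begin{lemma}[\cite{Racke}]\label{lem-racke}
Let $\tau_e\ge0$, and suppose that the links with $\tau_e>0$ connect all nodes. There is a probability distribution on routing trees such that, for every link $e$,
\[
\Ex\sum_{\eta:\ e\ \text{is on the path of}\ \eta}\tau(\partial S_\eta)\ \le\ C\ln N\cdot\tau_e .
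\]
\end{lemma}

\subsection{Intermediate lemmas and proofs of the upper bounds}

In Lemmas~\ref{lem-step} and~\ref{lem-stage}, the input of the stage is fixed, and expectations are over its polls. Put $\zeta_0:=G-\nabla\phi(x^{\mathrm{in}})$ and
\[
\Psi(w,u):=(1-\theta)\,\delta(w)+\frac\mu2\|u-\xs\|^2 .
\]
The function $\Psi$ is convex and nonnegative.

\begin{lemma}\label{lem-step}
At every step, with $w_j,u_j$ taken at the beginning of the step,
\begin{equation}\label{eq-step}
\theta\,\Ex\,\delta(x)+\Ex\,\Psi(x,z)\le\sum_{j=0}^J\pi_j\,\Ex\,\Psi(w_j,u_j)+\frac{\theta\|\zeta_0\|^2}{2\mu}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
For $j\ge1$, put $\zeta_j:=g_j-(\nabla\phi(v_j)-\nabla\phi(v_{j-1}))$. Every window of level $j$ lies inside a window of level $j-1$, and the windows of level $J$ are single steps. Therefore $v_j$, $v_{j-1}$, and $u_j$ are determined before the poll that opens the current window of level $j$, and they do not change during that window. So $\zeta_j$ is the error of that poll, and Lemma~\ref{lem-poll} gives
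\begin{equation}\label{eq-moments}
\Ex\,\zeta_j^\top(u_j-\xs)=0,\quad \Ex\|\zeta_j\|^2\le\lambda_j\,\Ex V(v_j,v_{j-1}).
\end{equation}
Since $v_0=x^{\mathrm{in}}$ and $v_J=y$, we have
\[
g=\nabla\phi(y)+\zeta,\qquad \zeta:=\textstyle\sum_{j=0}^J\zeta_j .
\]

\emph{A deterministic inequality.} Let $\psi(a):=\phi(a)-D(a,y)$ be the linearization of $\phi$ at $y$, and let $\Delta_j:=D(w_j,y)\ge0$. By~\eqref{eq-y} and~\eqref{eq-x}, $x-y=\theta(z-\bar u)$. Smoothness of $\phi$, Jensen's inequality, and~\eqref{eq-theta} give
\[
\phi(x)\le\psi(x)+\frac{\mu}{4}\sum_j\pi_j\|z-u_j\|^2 .
\]
Add $\frac{\mu_0}{2}\|x\|^2$ to both sides, and apply the convexity of $\psi+\frac{\mu_0}{2}\|\cdot\|^2$ to the combination~\eqref{eq-x}. This yields
\begin{align}
f(x)\le{}&(1-\theta)\sum_j\pi_j\big(f(w_j)-\Delta_j\big)\nonumber\\
&+\theta\Big(\psi(z)+\frac{\mu_0}{2}\|z\|^2\Big)+\frac\mu4\sum_j\pi_j\|z-u_j\|^2.\label{eq-d1}
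\end{align}
By the strong convexity of $\phi$,
\begin{align}
\psi(z)&=\psi(\xs)+(g-\zeta)^\top(z-\xs)\nonumber\\
&\le\phi(\xs)-\frac{\mu-\mu_0}{2}\|\xs-y\|^2+(g-\zeta)^\top(z-\xs).\label{eq-d2}
\end{align}
The point $z$ in~\eqref{eq-z} minimizes the quadratic
\begin{align*}
Q(a)={}&g^\top a+\frac{\mu_0}{2}\|a\|^2+\frac{\mu-\mu_0}{2}\|a-y\|^2\\
&+\frac{\mu}{2\theta}\sum_j\pi_j\|a-u_j\|^2 ,
\end{align*}
so $Q(z)=Q(\xs)-\frac{\mu(1+\theta)}{2\theta}\|z-\xs\|^2$. Combine this identity with~\eqref{eq-d2}, and drop the nonnegative term $\frac{\mu-\mu_0}{2}\|z-y\|^2$ of $Q(z)$. We obtain
\begin{align*}
\psi(z)+\frac{\mu_0}{2}\|z\|^2\le{}&f(\xs)-\zeta^\top(z-\xs)\\
&-\frac{\mu(1+\theta)}{2\theta}\|z-\xs\|^2\\
&+\frac{\mu}{2\theta}\sum_j\pi_j\big(\|u_j-\xs\|^2-\|z-u_j\|^2\big).
\end{align*}
Substituting this into~\eqref{eq-d1} and subtracting $f(\xs)$ gives
\begin{align}
\theta\delta(x)+\Psi(x,z)\le{}&\sum_j\pi_j\Psi(w_j,u_j)-(1-\theta)\sum_j\pi_j\Delta_j\nonumber\\
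&-\frac{\theta\mu}{2}\|z-\xs\|^2-\theta\,\zeta^\top(z-\xs)\nonumber\\
&-\frac\mu4\sum_j\pi_j\|z-u_j\|^2 .\label{eq-d3}
\end{align}

\emph{The errors.} By Young's inequality,
\[
-\theta\,\zeta_0^\top(z-\xs)\le\frac{\theta\mu}{2}\|z-\xs\|^2+\frac{\theta\|\zeta_0\|^2}{2\mu},
\]
and, for $j\ge1$,
\begin{align*}
-\theta\,\zeta_j^\top(z-\xs)\le{}&-\theta\,\zeta_j^\top(u_j-\xs)\\
&+\frac{\mu\pi_j}{4}\|z-u_j\|^2+\frac{\theta^2\|\zeta_j\|^2}{\mu\pi_j}.
\end{align*}
The terms that contain $z$ on the right are cancelled by the negative terms in~\eqref{eq-d3}. The inner products on the right have mean zero by~\eqref{eq-moments}.

It remains to pay for the squared errors. Inequality~\eqref{eq-V} holds for every $y$, so we may use the current $y$, although it can depend on the poll. Since $D(v_J,y)=0\le\Delta_J$, we get $V(v_j,v_{j-1})\le4(\Delta_j+\Delta_{j-1})$ for all $j\ge1$. By~\eqref{eq-pi}, \eqref{eq-moments}, and $\pi_j=2\pi_{j-1}$,
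\begin{align*}
\sum_{j=1}^J\frac{\theta^2\,\Ex\|\zeta_j\|^2}{\mu\pi_j}&\le\sum_{j=1}^J\frac{\pi_j}{6}\,\Ex(\Delta_j+\Delta_{j-1})\\
&\le\frac12\sum_{j=0}^J\pi_j\,\Ex\Delta_j .
\end{align*}
As $1-\theta\ge1/2$, the remaining negative term in~\eqref{eq-d3} absorbs this sum. This proves~\eqref{eq-step}.
\end{IEEEproof}

\begin{lemma}\label{lem-stage}
The output of a stage satisfies
\[
\Ex\,\delta(x^{\mathrm{out}})\le\frac18\,\delta(x^{\mathrm{in}})+\frac{\|G-\nabla\phi(x^{\mathrm{in}})\|^2}{2\mu}.
\]
\end{lemma}
\begin{IEEEproof}
Mark the variables of step $t$ with a superscript $t$. In the first window of level $j$, the pair $(w_j,u_j)$ equals $(x^{\mathrm{in}},x^{\mathrm{in}})$. In each later window, it is the average of $(x,z)$ over the preceding window. Since $\Psi$ is convex and nonnegative,
\[
\sum_{t=1}^T\Psi(w_j^t,u_j^t)\le\frac{T}{2^j}\,\Psi(x^{\mathrm{in}},x^{\mathrm{in}})+\sum_{t=1}^T\Psi(x^t,z^t).
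\]
We have $\sum_j\pi_j=1$ and $\pi_jT/2^j\le1$. Strong convexity gives $\Psi(x^{\mathrm{in}},x^{\mathrm{in}})\le2\delta(x^{\mathrm{in}})$. When~\eqref{eq-step} is summed over $t$, the terms $\Psi(x^t,z^t)$ therefore cancel, and
\[
\theta\sum_{t=1}^T\Ex\,\delta(x^t)\le2(J+1)\,\delta(x^{\mathrm{in}})+\frac{\theta T\|\zeta_0\|^2}{2\mu}.
\]
Divide by $\theta T=16(J+1)$ and use the convexity of $\delta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm-subsets}]
We prove~\eqref{eq-rate} by induction. It is trivial for $k=0$. Suppose that it holds for all $k\le s$.

Unrolling~\eqref{eq-outer} deletes the nonzero binary digits of $s$, from the lowest to the highest. Hence $G^{(s)}-\nabla\phi(x^{(s)})$ is a sum of poll errors $\omega_m$, one for each power $2^m$ in the binary expansion of $s$. Each error has mean zero given everything before its poll, so the errors are uncorrelated.

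The poll with error $\omega_m$ uses two iterates whose indices lie in $(s-2^{m+1},s]$. Since $\nabla f(\xs)=0$, we have $D(a,\xs)\le\delta(a)$ for all $a$. Lemma~\ref{lem-poll} with $y=\xs$ and the induction hypothesis give
\[
\Ex\|\omega_m\|^2\le8\Lambda_m\,4^{-s+2^{m+1}}\delta(0)=8\mu\,64^{-2^m}\,4^{-s}\delta(0).
\]
Therefore
\[
\frac{\Ex\|G^{(s)}-\nabla\phi(x^{(s)})\|^2}{2\mu}\le\frac{4}{63}\,4^{-s}\delta(0)\le\frac18\,4^{-s}\delta(0).
\]
Lemma~\ref{lem-stage} now yields~\eqref{eq-rate} for $k=s+1$.

We turn to~\eqref{eq-count}. By the union bound, a poll with parameter $\lambda$ meets $S$ with probability at most $\min\{1,\ell(S)/\lambda\}$. Since $\theta/\pi_j\le32(J+1)2^{-j}$,
\[
\frac{\ell(S)}{\lambda_j}=\frac{24\,\xi\,\theta^2}{\pi_j^2}\le\frac{B^2}{4^j},\qquad B:=160(J+1)\sqrt\xi .
\]
Level $j$ makes $2^j$ polls in a stage. By Lemma~\ref{lem-sums}, the polls of one stage meet $S$ at most $4B$ times in expectation. Rule~\eqref{eq-outer} uses $\Lambda_m$ at most $k\,2^{-m}$ times. By Lemma~\ref{lem-sums} again, its polls meet $S$ at most $44\,k\,h(\xi)$ times in expectation. Adding the initial poll and using~\eqref{eq-theta} gives~\eqref{eq-count}.
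\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm-cut}(b)]
Run $k=\lceil\log_4(1/\varepsilon)\rceil$ stages. By Theorem~\ref{thm-subsets} and~\eqref{eq-h}, the method is $\varepsilon$-accurate, and each set $S$ is met at most $C\ln(2+\kappa)R(\ell(S)/\mu)$ times in expectation. An active node evaluates at most two gradients in a poll, so $S=\{i\}$ gives the node budgets.

Fix a routing tree, rooted as in Subsection~\ref{sec-impl}. By~\eqref{eq-centroid} and~\eqref{eq-cut}, the expected number of vectors on the path of an edge $\eta$, including the final broadcast, is at most
\[
C\ln(2+\kappa)\,R(\kappa(S_\eta))\le C\ln(2+\kappa)\,\tau(\partial S_\eta).
\]
If $\mathcal G$ is a tree, use $\mathcal G$ itself. Then $\tau(\partial S_e)=\tau_e$, and we are done. In general, \eqref{eq-cut} and $R\ge1$ show that the links with $\tau_e>0$ connect all nodes. Draw the routing tree from the distribution of Lemma~\ref{lem-racke}, independently of the polls, and sum the last bound over the paths that contain $e$.
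\end{IEEEproof}

\subsection{Proofs of the lower bounds}

The building block is a version of Nesterov's chain. In $\R^r$, let $\mathcal E_n$ be the span of the first $n$ coordinate vectors, with $\mathcal E_0=\{0\}$ and $\mathcal E_n=\R^r$ for $n\ge r$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem-chain}
For all $\xi\ge0$ and $\Gamma>0$, there is a function on some space $\R^r$ of the form
\[
\Phi(x)=\frac\mu2\|x\|^2-\beta x_1+\sum_{k=1}^r\Phi_k(x)
\]
with the following properties.

(i) Each $\Phi_k$ is a nonnegative quadratic form in $x_k,x_{k+1}$ (in $x_r$ alone for $k=r$). The Hessian of $\sum_k\Phi_k$ has norm at most $\mu\xi/4$.

(ii) $\Phi(0)-\min\Phi=\Gamma$.

(iii) If $n\le\frac{1}{32}h(\xi)\ln\frac1\varepsilon$, then $\Phi(x)-\min\Phi\ge2\varepsilon\Gamma$ for all $x\in\mathcal E_n$.
\end{lemma}

In every hard instance, node $i$ first receives the term $\frac{\mu_i'}{2}\|x\|^2$, where $\mu_i':=\mu_i+(\mu-\mu_0)\ell_i/\ell$, or $\mu_i':=\mu_i$ if $\ell=0$. These terms add up to $\frac\mu2\|x\|^2$. By~\eqref{eq-mu}, Assumption~\ref{as-costs} remains valid if we give node $i$, in addition, any convex quadratic whose Hessian has norm at most $\ell_i/2$.

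Call cuts and nodes \emph{resources}. For a cut $\rho=S$, let $\xi_\rho=\kappa(S)$, and let $n_\rho$ be the number of transmissions over $\partial S$. For a node $\rho=i$, let $\xi_\rho=\ell_i/\mu$, and let $n_\rho$ be its number of gradient evaluations.

\begin{lemma}\label{lem-lower}
For any weights $\nu_\rho\ge0$, there is a quadratic instance on which every $\varepsilon$-accurate method satisfies
\[
\sum_\rho\nu_\rho\,\Ex\,n_\rho\ \ge\ \frac1{130}\sum_\rho\nu_\rho R(\xi_\rho).
\]
\end{lemma}
\begin{IEEEproof}
Fix a node $o$. Give each resource with $\nu_\rho>0$ its own block of coordinates. On that block, use the function of Lemma~\ref{lem-chain} with $\xi=\xi_\rho$ and $\Gamma=\Gamma_\rho:=\nu_\rho R(\xi_\rho)$. We distribute its terms so that the corresponding block of $\widehat x_o$ lies in $\mathcal E_{2n_\rho}$. All local costs will be separable across blocks, so we can follow the projections of the memories on one block at a time.

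If $\rho$ is a node, give it the linear term and all the $\Phi_k$. Each of its gradient evaluations reveals at most one new coordinate, and no other operation reveals any.

If $\rho$ is a cut, let $B$ be the side that contains $o$, and let $A$ be the other side. Give the linear term to one node of $A$. Give the $\Phi_k$ with odd $k$ to $B$, and those with even $k$ to $A$. Within each side, share them in proportion to the $\ell_i$. (If $\xi_\rho=0$, all the $\Phi_k$ vanish.) The gradients in $B$ preserve every $\mathcal E_{2n}$, and the gradients in $A$ preserve every $\mathcal E_{2n+1}$. By induction, after $n$ transmissions across the cut, the memories of $B$ lie in $\mathcal E_{2n}$ and those of $A$ lie in $\mathcal E_{2n+1}$.

In both cases, the share of node $i$ has Hessian of norm at most $\ell_i/4$. So the instance is admissible.

Suppose that $n_\rho<R(\xi_\rho)/65$. If $n_\rho\ge1$, then $64n_\rho\le65n_\rho-1<h(\xi_\rho)\ln\frac1\varepsilon$. Hence Lemma~\ref{lem-chain}(iii) applies with $n=2n_\rho$, and it also applies if $n_\rho=0$. The block then contributes at least $2\varepsilon\Gamma_\rho$ to $\delta(\widehat x_o)$. Since $\delta(0)=\sum_\rho\Gamma_\rho$, accuracy implies
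\[
\sum_\rho\Gamma_\rho\,\Pr\big[n_\rho<R(\xi_\rho)/65\big]\le\frac12\sum_\rho\Gamma_\rho .
\]
The lemma follows, because $\nu_\rho\,\Ex\,n_\rho\ge\frac{1}{65}\Gamma_\rho\Pr[n_\rho\ge R(\xi_\rho)/65]$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm-cut}(a) and Corollary~\ref{cor-price}]
Theorem~\ref{thm-cut}(a) is Lemma~\ref{lem-lower} with a single nonzero weight. The upper bound in the corollary is Theorem~\ref{thm-cut}(b), applied to a minimizer in~\eqref{eq-LP}.

For the lower bound, linear programming duality provides weights $\nu_S\ge0$ such that $\sum_{S:\,e\in\partial S}\nu_S\le c_e$ for every link, and such that $\sum_S\nu_SR(\kappa(S))$ equals the minimum of $\sum_ec_e\tau_e$ in~\eqref{eq-LP}. Put $\nu_i=c_i$ for the nodes. The total cost of any run is at least $\sum_\rho\nu_\rho n_\rho$, and Lemma~\ref{lem-lower} completes the proof.
\end{IEEEproof}

\section{Examples}

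This section evaluates the bounds for homogeneous problems, where $\kappa(S)=\kappa|S|/N$ for $|S|\le N/2$. The comparisons are analytical, and we have not tuned the constants of the method for practical use.

\textbf{Paths}. A link with $k$ nodes on its smaller side needs $\Omega(R(\kappa k/N))$ vectors. The total is $\Omega(N\sqrt\kappa)$ per digit. For $\kappa\ge1$, Nesterov's method over the path is thus already optimal. The savings below cannot be seen on the networks usually used for lower bounds.

\textbf{Grids and better expanders}. Suppose that $|\partial S|\ge\sqrt{|S|}$ whenever $|S|\le N/2$. This holds for the square grid~\cite{BL}. By~\eqref{eq-h}, the uniform budget
\[
\tau_e=\big(2+\sqrt{\kappa/N}\big)\ln(1/\varepsilon)
\]
satisfies~\eqref{eq-cut}. In particular, if $N\ge\kappa$, every link carries only $O(\ln N\ln(2+\kappa))$ vectors per digit in expectation. The condition number has almost disappeared from the communication cost.

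Table~\ref{tab-grid} compares totals on the square grid for $\kappa\ge N$. Its first row uses $\chi=\Theta(N)$. Its third row is our own count for the method of~\cite{Katyusha} with mini-batches of $\sqrt N$ nodes. That method makes $O(\sqrt\kappa)$ iterations per digit, and any $\sqrt N$ nodes of the grid can be joined by $O(N^{3/4})$ links. The last row follows from Lemma~\ref{lem-lower}, with weight $1/2$ on each cut $S=\{i\}$.

\begin{table}[t]
\caption{Transmissions per digit on the square grid, for $\kappa\ge N$}
\label{tab-grid}
\centering
\begin{tabular}{ll}
\hline
Accelerated gossip~\cite{Scaman,Kovalev} & $O(N^{3/2}\sqrt\kappa)$\\
Best fixed timetable (Proposition~\ref{prop-fixed}) & $\Theta(N\sqrt\kappa)$\\
Mini-batch Katyusha with routing & $O(N^{3/4}\sqrt\kappa)$\\
Proposed method & $O(N^{1/2}\sqrt\kappa\,\ln N\ln\kappa)$\\
Any span method & $\Omega(N^{1/2}\sqrt\kappa)$\\
\hline
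\end{tabular}
\end{table}

\section{Conclusion}

We characterized, up to logarithmic factors, the communication and computation that exact first order methods need on any undirected network. Each cut must carry about the square root of its own condition number per digit, and one method meets all these requirements together. The key is a sampling scheme whose frequency is nearly optimal for every set of nodes at once. It remains to decide whether the factors $\ln(2+\kappa)$ and $\ln N$ are necessary. Directed networks are a further question. Theorem~\ref{thm-subsets} does not involve the network, but the routing argument needs undirected links, and we do not know whether cuts still describe the achievable budgets without them.

\section*{Appendix}

\subsection{Proof of Lemma~\ref{lem-sums}}

In the first sum, the terms with $2^j\le B$ add up to at most $2B$, and so do the remaining terms.

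The second sum vanishes for $\xi=0$. For $\xi\ge1/2$, it is at most $2\le3h(\xi)$. Let $0<\xi<1/2$. The terms with $1024^{2^m}\le\xi^{-1/2}$ add up to at most $2\sqrt\xi\le2h(\xi)$. The others have $2^{-m}<14/\ln(1/\xi)$, so they add up to at most $28/\ln(1/\xi)$. Finally,
\[
1/h(\xi)\le\ln2+\tfrac12\ln(1/\xi)\le\tfrac32\ln(1/\xi),
\]
so $28/\ln(1/\xi)\le42\,h(\xi)$.

\subsection{Proof of Lemma~\ref{lem-chain}}

For $\xi=0$, take $r=1$, $\Phi_1=0$, and $\beta=\sqrt{2\mu\Gamma}$. Only $n=0$ occurs in~(iii), and the claims are immediate.

For $\xi>0$, let $\alpha=\mu\xi/16$, and let $q\in(0,1)$ solve $\alpha(1-q)^2=\mu q$. Choose $r\ge2$ with $q^{2r}\le\varepsilon$. Put
\begin{align*}
\Phi_k(x)&=\tfrac{\alpha}{2}(x_k-x_{k+1})^2\quad(k<r),\\
\Phi_r(x)&=\tfrac{\alpha}{2}(1-q)\,x_r^2,\qquad \beta=\frac{\mu\sigma}{1-q},
\end{align*}
with a scale $\sigma>0$. The Hessian of $\sum_k\Phi_k$ has norm at most $4\alpha$, which proves~(i).

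The gradient of $\Phi$ vanishes at $x_k=\sigma q^{k-1}$. For the first coordinate, this follows from $\mu+\alpha(1-q)=\mu/(1-q)$. For the others, it is the equation that defines $q$. Hence
\[
\Phi(0)-\min\Phi=\frac{\beta\sigma}{2}=\frac{\mu\sigma^2}{2(1-q)},
\]
and we choose $\sigma$ so that~(ii) holds.

For $x\in\mathcal E_n$, strong convexity gives
\[
\Phi(x)-\min\Phi\ge\frac{\mu\sigma^2}{2}\cdot\frac{q^{2n}-q^{2r}}{1-q^2}\ge\frac{\Gamma}{2}\,(q^{2n}-\varepsilon),
\]
provided that $q^{2n}\ge\varepsilon$. Next, $q^{-1/2}-q^{1/2}=4/\sqrt\xi$, so
\[
q^{-1/2}\le1+4\xi^{-1/2}\le(1+\xi^{-1/2})^4 .
\]
Thus $\ln(1/q)\le8/h(\xi)$, and the hypothesis of~(iii) gives $q^{2n}\ge\sqrt\varepsilon$. Since $\varepsilon\le1/25$, we have $\sqrt\varepsilon-\varepsilon\ge4\varepsilon$. This proves~(iii).

\subsection{Proof of Proposition~\ref{prop-fixed}}

The argument follows the deterministic lower bound for finite sums in~\cite{WS}. Let the timetable have $M$ transmissions. Divide it into $K=\lceil M/\lfloor N/2\rfloor\rceil$ consecutive segments of at most $\lfloor N/2\rfloor$ transmissions, numbered $2,\dots,K+1$. Let $A_k$ be the set of nodes that receive nothing in segment $k$. Fix a node $o$, and put $A_1=\mathcal V\setminus\{o\}$ and $A_k=\mathcal V$ for $k>K+1$. Every $A_k$ has at least $N/2$ nodes.

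Use Lemma~\ref{lem-chain} with $\xi=\kappa$. Give the linear term to $o$, and share $\Phi_k$ equally among the nodes of $A_k$. The share of node $i$ has Hessian of norm at most $(2/N)\,\mu\kappa/4=\ell_i/2$, so the instance is admissible.

We keep for each node an index $k_i$ such that $\mathcal M_i\subseteq\mathcal E_{k_i}$ and $\nabla f_i$ preserves $\mathcal E_{k_i}$. Initially, $k_o=1$ and all other indices are zero. When node $i$ receives a vector in segment $k$, set $k_i=k$. Both properties are retained: the sender has index at most $k$, and $i\notin A_k$ holds no part of $\Phi_k$.

All outputs therefore lie in $\mathcal E_{K+1}$. By Lemma~\ref{lem-chain}(iii) and~\eqref{eq-h}, accuracy requires $K+1>\frac1{32}\sqrt\kappa\,\ln\frac1\varepsilon$. The claim follows from $M\ge(K-1)\lfloor N/2\rfloor$.

\end{document}
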